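# Local asymptotic mixed normality for diffusions observed with noise: the Gloter–Jacod conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2001 Gloter and Jacod constructed estimators of a diffusion coefficient from noisy high-frequency data. They proved these estimators optimal for Gaussian martingales and conjectured that they are optimal in general. We prove the conjecture by establishing local asymptotic mixed normality (LAMN) for state-dependent coefficients, in every dimension and in all three noise regimes. The theorem also covers nonsynchronous sampling, non-Gaussian noise, and stochastic volatility models without leverage.

## 1. Introduction

For an elliptic diffusion observed exactly at times $i/n$, LAMN was proved by Gobet [Go]. To my knowledge, the best results for noisy or indirect data are the following.

- Gloter and Jacod [GJ1] proved local asymptotic normality (LAN) under Gaussian noise when the diffusion coefficient does not depend on the state. In [GJ2] they constructed estimators for state-dependent coefficients and conjectured their optimality.
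- Reiß [R] and Bibinger, Hautsch, Malec and Reiß [BHMR] obtained semiparametric bounds, for deterministic volatility and Gaussian noise.
- Ogihara [O2] proved LAN for nonsynchronous noisy data under the same two restrictions. He conjectured that his estimator is efficient for general diffusions, and noted that LAMN "does not seem to have been obtained even for noisy, equidistant observations".
- For state-dependent coefficients, LAMN is known for several noise-free schemes [GG, O1, FO]. Gloter and Gobet [GG] left noisy observations and stochastic volatility open. For stochastic volatility, Hoffmann [H] found the optimal rate $n^{-1/4}$.

Theorem 1 removes both restrictions: the coefficient may depend on the state, and the noise may be a general regular observation channel.

The starting point is the method of Ben Alaya, Kebaier and Tran [BKT], which builds on [Go]. One writes the score as the conditional expectation of a Skorohod integral and splits off a main term, leaving an exactly centred remainder. Changes of measure replace Gaussian bounds on densities. Avoiding density bounds matters here, because one block of data contains of order $\sqrt n$ noisy observations.

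As in [GJ1, GG], we reveal the hidden state at the ends of the blocks. The main new step is Lemma 4. Integration by parts in directions that fix the endpoint identifies the first two posterior moments of the hidden path, and this bounds the Fisher information of a block sharply. A Cramér–Rao argument then forces the score to be close to a local spectral statistic of the kind introduced in [R]. We conclude with $L^2$-differentiability, as in [J, FO], and the information-loss principle of Le Cam and Yang [LY], recently used in [Ni].

## 2. Results

Let $\mathcal D\subset\mathbb R^d$ be open and convex, let $\Theta\subset\mathbb R^p$ be open, and fix $\theta_0\in\Theta$. Under $P_\theta$, the process $X$ is a $\mathcal D$-valued weak solution on $[0,1]$ of
$$dX_t=b(\theta,t,X)\,dt+\sigma(\theta,t,X_t)\,dW_t .$$
The law of $X_0$ does not depend on $\theta$. Put $a=\sigma\sigma^\top$.

**(H)** The $d\times d$ matrix $\sigma$ is invertible. The functions $\sigma,\partial_x\sigma,\partial_x^2\sigma,\partial_\theta\sigma,\partial_x\partial_\theta\sigma$ exist and are jointly continuous. The drift is a Borel non-anticipative functional of the path. For each $t$ it is jointly continuous in $\theta$ and the path, and it is bounded while $\theta$ and the path stay in compact sets.

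The data $Y=(Y_i)$ follow one of two schemes.

**Scheme I (Gloter–Jacod).** $Y_i=X_{i/n}+\sqrt{\rho_n}\,U_i$ for $0\le i\le n$, with $U_i$ i.i.d. $N(0,\mathrm{Id})$ and independent of $X$. Assume $\rho_n>0$, $\rho_n/n\to0$ and $n\rho_n\to\tau\in[0,\infty]$. Put $J=\mathrm{Id}$.

**Scheme II (general channels).** There are finitely many types $\kappa$. Each has a family of laws $(Q^\kappa_x)_{x\in\mathcal D}$ on a standard Borel space, with densities $q_\kappa(x,\cdot)$. Observation $i$ has a deterministic type $\kappa(i)$ and a deterministic probability measure $\mu_i$ carried by one cell $((l-1)/n,l/n]$. Given $X$, the $Y_i$ are independent with laws $Q^{\kappa(i)}_{\bar X_i}$, where $\bar X_i=\int X\,d\mu_i$. We assume:

1. The map $x\mapsto\sqrt{q_\kappa(x,\cdot)}$ is $C^1$ into $L^2$. Its Fisher information is denoted $J_\kappa(x)$.
2. There is a vector space $\Psi_\kappa$ of bounded functions, dense in every $L^2(Q_x^\kappa)$, such that $x\mapsto Q^\kappa_x\psi$ is $C^2$ for $\psi\in\Psi_\kappa$.
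3. There are continuous $\lambda_\kappa>0$ such that, for each $L>0$, the number of type-$\kappa$ observations whose cell ends in $(t,t+L/\sqrt n]$ is $(L\lambda_\kappa(t)+o(1))\sqrt n$, uniformly in $0\le t\le1-L/\sqrt n$.
4. The map $x\mapsto(Q^\kappa_x)_\kappa$ is injective, and $J(t,x)=\sum_\kappa\lambda_\kappa(t)J_\kappa(x)$ is positive definite.

In Scheme II put $\rho_n=1$ and $\tau=\infty$.

Let $N=n$ if $\tau<\infty$, and $N=\sqrt{n/\rho_n}$ if $\tau=\infty$. A dot denotes the derivative in $\theta$ in a direction $u\in\mathbb R^p$. At $(\theta_0,t,x)$ put
$$\iota(\gamma)=\tfrac12\operatorname{tr}\Big[\big((a+\gamma J^{-1})^{-1}\dot a\big)^2\Big],\qquad\gamma\ge0 .$$
Define symmetric matrices $\mathcal I(t,x)$ and $\Gamma$ by
$$u^\top\mathcal I u=\begin{cases}\frac1\pi\int_0^\pi\iota\big(4\tau\sin^2\frac\omega2\big)\,d\omega,&\tau<\infty,\\[2pt] \frac1\pi\int_0^\infty\iota(\omega^2)\,d\omega,&\tau=\infty,\end{cases}\qquad\Gamma=\int_0^1\mathcal I(t,X_t)\,dt .$$
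Let $\Lambda_n(u)$ be the log-likelihood ratio of $Y$ for $\theta_0+u/\sqrt N$ against $\theta_0$.

**Theorem 1.** *Assume (H) and Scheme I or II. There are statistics $\Delta_n,\Gamma_n$ such that, under $P_{\theta_0}$ and for every $u_n\to u$,*
$$\Lambda_n(u_n)=u\cdot\Delta_n-\tfrac12u^\top\Gamma_nu+o_P(1),\qquad(X,\Delta_n,\Gamma_n)\Rightarrow(X,\Gamma^{1/2}\mathcal N,\Gamma),$$
*where $\mathcal N$ is standard normal and independent of $X$.*

If $\Gamma$ is a.s. invertible, this is LAMN, and Jeganathan's theorems [J] apply:

- For any estimators and any bounded, continuous, symmetric, bowl-shaped loss $\mathfrak l$,
$$\lim_{c\to\infty}\liminf_n\sup_{|u|\le c}E_{\theta_0+u/\sqrt N}\,\mathfrak l\big(\sqrt N(\hat\theta_n-\theta_0)-u\big)\ge E\,\mathfrak l(\Gamma^{-1/2}\mathcal N).$$
- Call $\hat\theta_n$ regular if $(\Gamma_n,\sqrt N(\hat\theta_n-\theta_0)-u)$ has a limit law under $\theta_0+u/\sqrt N$ that does not depend on $u$. Given $\Gamma$, the limit error of a regular estimator is $N(0,\Gamma^{-1})$ convolved with another law.

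Thus $\Gamma^{-1/2}\mathcal N$ is the optimal limit law.

### Applications

**The Gloter–Jacod conjecture.** In Scheme I with $d=p=1$, integration gives
$$\mathcal I=\frac{\dot a^2(a+2\tau)}{2a^{3/2}(a+4\tau)^{3/2}}\quad(\tau<\infty),\qquad\mathcal I=\frac{\dot a^2}{8a^{3/2}}\quad(\tau=\infty).$$
Under the hypotheses of [GJ2], the estimators constructed there satisfy $\sqrt N(\hat\theta_n-\theta_0)\Rightarrow\Gamma^{-1/2}\mathcal N$ with this $\Gamma$. They are therefore optimal in every such model satisfying (H).

**Ogihara's conjecture.** Let type $\kappa$ observe the $\kappa$-th coordinate with $N(0,v_\kappa)$ noise, so that $J=\operatorname{diag}(\lambda_\kappa/v_\kappa)$. Independent random sampling times, such as Poisson times, are handled by conditioning on them. The limit contrast $\mathcal Y_1$ of [O2] can be written
$$\int_0^1\{\mathsf F(a_{\theta_0})-\mathsf F(a_\theta)-\mathsf F'(a_\theta)(a_{\theta_0}-a_\theta)\}\,dt,$$
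where
$$\mathsf F(a)=\tfrac12\operatorname{tr}(J^{1/2}aJ^{1/2})^{1/2}=\frac1{2\pi}\int_0^\infty\log\det(\mathrm{Id}+\omega^{-2}Ja)\,d\omega .$$
Its negative Hessian at $\theta_0$ is $\Gamma$, and this Hessian is the inverse asymptotic variance of Ogihara's estimator. So that estimator is efficient for state-dependent diffusions under Gaussian noise.

**Non-Gaussian noise.** Let $d=1$ and $Y_i=X_{i/n}+U_i$, where the noise density has finite Fisher information $J$. Take $\Psi=C_c^\infty$. Then $\mathcal I=\sqrt J\,\dot a^2/(8a^{3/2})$. No moments of the noise are needed.

**Stochastic volatility.** Let $X>0$ be hidden, and observe $\int_0^t\sqrt{X_s}\,dW'_s$ at times $i/n$, with $W'$ independent of $X$. This is Scheme II with $Q_x=N(0,x)$ and $\mu_i$ uniform on cell $i$. Hence $\mathcal I=\dot a^2/(8\sqrt2\,x\,a^{3/2})$. For the Heston variance $dX=(\alpha-\beta X)dt+\sqrt{2\theta X}\,dW$ with $\alpha>\theta_0$, LAMN holds at rate $n^{1/4}$ with
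$$\Gamma=\frac1{8\theta_0^{3/2}}\int_0^1X_t^{-1/2}\,dt .$$

In the last two examples we obtain the bound but do not construct an estimator attaining it.

Finally, Reiß's bound for integrated volatility extends to volatility driven by the process itself.

**Corollary 2.** *Take Scheme I with $d=1$, $\tau=\infty$ and $b=0$. Let $a(t,x)\ge c>0$, with $a,\partial_xa,\partial_x^2a$ bounded and uniformly continuous. Embed it in the model $a_\theta=a+\theta a^{3/2}$, $\theta_0=0$. Let $\hat V_n$ be statistics such that $(\Gamma,\sqrt N(\hat V_n-\langle X\rangle_1))$ has the same limit law under $\theta=u/\sqrt N$ for every $u$. Then, given $\Gamma$, the limit error is $N\big(0,8\int_0^1a^{3/2}(t,X_t)dt\big)$ convolved with another law.*

## 3. The score of a block

### 3.1 Reduced models

Until Section 7 we assume that the model is *reduced*, meaning:

- $\mathcal D=\mathbb R^d$, $b=0$, and $\Theta$ is a ball;
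- $\sigma^{-1}$, $\sigma$ and the derivatives listed in (H) are bounded and uniformly continuous;
- in Scheme II, so are the $L^2$-derivative of $\sqrt{q_\kappa}$ and the first two derivatives of each $Q^\kappa_x\psi$, $\psi\in\Psi_\kappa$.

We treat the two schemes together. Scheme I has one type, with $\lambda=1$ and $\mu_i=\delta_{i/n}$. Write $\rho=\rho_n$. Let $\ell_i$ be $\rho$ times the score of $Y_i$ at $\bar X_i$, so that $\ell_i=Y_i-\bar X_i$ in Scheme I.

A *probe* is a family $\psi_\kappa\in\Psi_\kappa^d$. In Scheme I the only probe is $\psi(y)=y$. Put $g_\kappa(x)=Q^\kappa_x\psi_\kappa$ and $\tilde\psi_i=\psi(Y_i)-g(\bar X_i)$, omitting the subscript $\kappa(i)$. Given $X$, the pairs $(\ell_i,\tilde\psi_i)$ are independent and centred, and
$$E[\ell_i\ell_i^\top|X]=\rho J_\kappa(\bar X_i),\quad E[\tilde\psi_i\ell_i^\top|X]=\rho\nabla g_\kappa(\bar X_i),\quad E[\tilde\psi_i\tilde\psi_i^\top|X]=\rho\,\Omega_\kappa(\bar X_i).\tag{1}$$
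The last identity defines $\Omega_\kappa$, which has a bounded, uniformly continuous gradient. All conditional moments of $\tilde\psi_i/\sqrt\rho$ are bounded.

Put $G=\sum\lambda_\kappa\nabla g_\kappa$ and $\Omega=\sum\lambda_\kappa\Omega_\kappa$. Approximating the scores in $L^2(Q_x^\kappa)$ gives:

**(P)** At any given $(t,x)$, a probe can be chosen with $G$ and $\Omega$ arbitrarily close to $J$.

### 3.2 Blocks

Fix an integer $L\ge2$, except that $L=1$ if $\tau=0$. Put $\varepsilon^2=\lceil Ln/N\rceil/n$ and $t_j=j\varepsilon^2$, so that $N\varepsilon^2\to L$. This divides $(0,1]$ into full blocks $(t_j,t_{j+1}]$ and possibly one shorter block.

Consider a block starting from $X_t=x$. Rescale its time interval, and the $\mu_i$ in it, to $[0,1]$. The process $Z_s=(X_{t+\varepsilon^2s}-x)/\varepsilon$ solves
$$dZ_s=\sigma_s\,dB_s,\qquad\sigma_s=\sigma(\theta,t+\varepsilon^2s,x+\varepsilon Z_s),$$
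and $\bar X_i=x+\varepsilon\mu_i(Z)$, where $\mu_i(f)=\int f\,d\mu_i$. The *block data* are $\mathcal O=((Y_i)_i,Z_1)$. Sums over $i$ run over the block.

In Sections 3 and 4, limits are taken with $L$ fixed, along any sequence of full blocks with $n\to\infty$, $\theta\to\theta_0$ and $(t,x,u)$ convergent. Symbols such as $\sigma,\dot\sigma,a,J,G$ without arguments denote values at the limit point.

For $\tau>0$ define
$$\nu=L^2\,\mathrm{Leb}\quad(\tau=\infty),\qquad\nu=\frac L\tau\sum_{l=1}^L\delta_{l/L}\quad(0<\tau<\infty).$$
By the sampling assumptions, $(\varepsilon^2/\rho)\#\{i\}$ is then bounded uniformly over blocks. Moreover, for continuous $f,\tilde f$,
$$\frac{\varepsilon^2}\rho\sum_{\kappa(i)=\kappa}\mu_i(f)\mu_i(\tilde f)\to\lambda_\kappa\int f\tilde f\,d\nu.\tag{2}$$

Let $\Phi$ be the Jacobian flow of $Z$, let $D$ be the Malliavin derivative, and put $\bar F=\Phi_1^{-1}\dot Z_1$. We use the standard differentiability results for SDEs (see [Nu, §§2.2–2.3] and [Go]). For every $q<\infty$:

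- $Z$ is $C^1$ in $\theta$ in the $L^q$ supremum norm;
- $Z_s,\dot Z_s,\Phi_s^{\pm1}$ are bounded in $\mathbb D^{1,q}$, and their suprema are bounded in $L^q$;
- $D_rZ_s=\Phi_s\Phi_r^{-1}\sigma_r$ for $r\le s$.

Each spatial derivative of the coefficient of $Z$ carries a factor $\varepsilon$. The Burkholder and Gronwall inequalities therefore give, in every $L^q$,
$$\sup_s\big(|Z_s-\sigma B_s|+|\dot Z_s-\dot\sigma B_s|+|\Phi_s^{\pm1}-\mathrm{Id}|\big)\to0,\qquad\|D\bar F-\dot\sigma\|_{L^2[0,1]}\to0.\tag{3}$$

**Lemma 3.** *For every block, the laws of $\mathcal O$ have densities $p_\theta$ with respect to a common measure. There is a centred score $S=S^u_\theta(\mathcal O)$, linear in $u$, with $\|S\|_2\le C_L|u|$ and*
$$\sqrt{p_{\theta+u}}-\sqrt{p_\theta}=\frac12\int_0^1S^u_{\theta+su}\sqrt{p_{\theta+su}}\,ds.\tag{4}$$

*Proof.* For a continuous $\sigma(B)$-measurable process $\eta$ put
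$$\xi(\eta)=\frac\varepsilon\rho\sum_i\ell_i\cdot\mu_i(\eta).$$
Let $\varphi=\varphi_1(Y)\varphi_2(Z_1)$, with $\varphi_1$ bounded and $\varphi_2\in C_b^1$. Then $E[\varphi|B]$ is a $C^1$ function of $(\mu_i(Z))_i$ and $Z_1$ with bounded gradient. Its derivative when $Z$ moves in the direction $\eta$ is $E[\varphi\,\xi(\eta)+\nabla_z\varphi\cdot\eta_1|B]$. In particular
$$\partial_uE_\theta\varphi=E[\varphi\,\xi(\dot Z)+\nabla_z\varphi\cdot\dot Z_1].\tag{5}$$

Let $f$ be Lipschitz with $f(0)=0$, let $e\in\mathbb R^d$, and put $v_s=f'(s)\sigma_s^{-1}\Phi_se$. Then $v$ is adapted and $D_vZ_s=f(s)\Phi_se$. For $F\in\bigcap_q\mathbb D^{1,q}$, Malliavin duality applied to $F\,E[\varphi|B]$ gives
$$f(1)\,E[F\,\nabla_z\varphi\cdot\Phi_1e]=E\Big[\varphi\Big\{F\int_0^1v\cdot dB-D_vF-F\,\xi(f\Phi e)\Big\}\Big].\tag{6}$$
Take $f(s)=s$, $e=e_l$ and $F=\bar F_l$, and sum over $l$. With (5) this yields $\partial_uE_\theta\varphi=E[\varphi w]$, where
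$$w=w_0+\xi(\eta),\qquad\eta_s=\dot Z_s-s\Phi_s\bar F,\qquad w_0=\sum_l\Big(\bar F_l\int v^l\cdot dB-D_{v^l}\bar F_l\Big).\tag{7}$$
Here $w_0$ is the Skorohod integral of $\sigma_s^{-1}\Phi_s\bar F$, and it is bounded in $L^2$.

If $\tau>0$, then $E[\xi(\eta)^2|B]\le C_L\sup|\eta|^2$. If $\tau=0$, the only observation is at $s=1$, and $\eta_1=0$, so $\xi(\eta)=0$. Thus $S=E[w|\mathcal O]$ satisfies the stated bound. Taking $\varphi=1$ shows that it is centred.

By a monotone class argument, $E_{\theta+u}\varphi-E_\theta\varphi=\int_0^1E_{\theta+su}[\varphi S]\,ds$ for all bounded $\varphi(\mathcal O)$. The family is therefore continuous in total variation, hence dominated. Also $s\mapsto p_{\theta+su}$ has an absolutely continuous version with derivative $Sp$. Apply the chain rule to $\sqrt{p+c}$ and let $c\downarrow0$ to get (4).

The short block is treated in the same way, rescaled by its own length. ∎

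By (3),
$$w_0\to B_1^\top\sigma^{-1}\dot\sigma B_1-\operatorname{tr}(\sigma^{-1}\dot\sigma)\quad\text{in }L^2.\tag{8}$$
This limit is the score of $N(0,a)$ at $\sigma B_1$, and its variance is $\iota(0)$.

## 4. Approximating the score

Assume $\tau>0$ until Proposition 6. We use sine and cosine functions adapted to $\nu$.

| | $\tau=\infty$, $m\ge1$ | $0<\tau<\infty$, $1\le m<L$ |
|---|---|---|
| $\gamma_m$ | $(\pi m/L)^2$ | $4\tau\sin^2(\pi m/2L)$ |
| $f_m(s)$ | $\frac{\sqrt2}L\sin\pi ms$ | $\frac{\sqrt{2\tau}}L\sin\pi ms$ at $s=l/L$, linear in between |
| $c_m(s)$ | $\frac{\sqrt2}L\cos\pi ms$ | $\frac{\sqrt{2\tau}}L\cos\pi m(s-\frac1{2L})$ |

Each family is orthonormal in $L^2(\nu)$. The closed span of the $f_m$ contains the continuous functions vanishing at $0$ and $1$. Also $\int c_m\,d\nu=0$ and $\int(f_m')^2ds=\gamma_m$.

Put $\beta_s=B_s-sB_1$. Integration or summation by parts gives
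$$\int f_m\beta\,d\nu=\gamma_m^{-1}\int f_m'\,dB .$$
It also shows that each of the families $(\int f_m\beta\,d\nu)_m$ and $(\int c_mB\,d\nu)_m$ consists of independent $N(0,\mathrm{Id}/\gamma_m)$ vectors.

Put $I_L=\sum_m\iota(\gamma_m)$. Since $\iota$ is nonincreasing, comparison of the sum with the integral gives
$$|I_L-L\,u^\top\mathcal Iu|\le\iota(0)\le C|u|^2.\tag{9}$$
Here and below $C$ does not depend on $L$. The function $\mathcal I$ is bounded and continuous. Finally, put
$$A_m=a/\gamma_m,\qquad R_m=(A_m+J^{-1})^{-1},\qquad K_m^*=\tfrac12J^{-1}R_m\dot A_mR_mJ^{-1}.$$

For a probe and a continuous $f$, (2) and (3) give
$$\frac\varepsilon\rho\sum_i\mu_i(f)\big(\psi(Y_i)-g(x)\big)=G\sigma\!\int fB\,d\nu+\tilde\xi(f)+o_{L^q}(1),\tag{10}$$
where $\tilde\xi(f)=\frac\varepsilon\rho\sum_i\mu_i(f)\tilde\psi_i$.

Finitely many $\tilde\xi(f)$ converge jointly to centred Gaussian vectors independent of $B$, with covariances $\Omega\int f\tilde f\,d\nu$. All their moments are bounded. In Scheme I they are exactly Gaussian. In Scheme II this follows from the Lyapunov theorem and Rosenthal's inequality, applied given $B$.

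### 4.1 An upper bound for the information

**Lemma 4.** $\limsup\|S\|_2\le\sqrt{I_L}+\sqrt{\iota(0)}$.

*Proof.* Put $H=\dot\sigma\sigma^{-1}$ and
$$z_m=\sigma\int f_m\beta\,d\nu,\qquad\xi_m=\frac\varepsilon\rho\sum_i\mu_i(f_m)\ell_i,\qquad w^M=\sum_{m\le M}\xi_m^\top Hz_m .$$
By (3), $\eta\to\dot\sigma\beta$, and $\dot\sigma\beta=\sum_mf_mHz_m$ in $L^2(\nu)$. So (1) and (2) give
$$\lim\|\xi(\eta)-w^M\|_2^2=\operatorname{tr}(\dot\sigma^\top J\dot\sigma)\sum_{m>M}\gamma_m^{-1}.$$
The right side tends to $0$ as $M$ increases. By (7) and (8), it suffices to prove, for fixed $M$, that
$$\|E[w^M|\mathcal O]\|_2^2\to\sum_{m\le M}\iota(\gamma_m).\tag{11}$$

*Step 1: $y_m=Jz_m+\xi_m$ is asymptotically observable.* By (1) and (2),
$$\|\tilde\xi(f_m)-\xi_m\|_2^2\to\operatorname{tr}(\Omega-G-G^\top+J),$$
and (P) makes this limit arbitrarily small. Hence the $z_m$ and $\xi_m$, $m\le M$, converge jointly to independent $N(0,A_m)$ and $N(0,J)$ vectors.

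Take (10) with $f=f_m$ and subtract $GZ_1\int sf_m\,d\nu$. The result is a function of $\mathcal O$, and it equals $Gz_m+\tilde\xi(f_m)+o_{L^2}(1)$. By (P) again,
$$\|y_m-E[y_m|\mathcal O]\|_2\to0.\tag{12}$$

*Step 2: posterior moments.* Drop the index $m$ and put $r=\xi-A^{-1}z$. Use (6) with $f=f_m$. Its left side vanishes because $f_m(1)=0$. By (3), in $L^2$,
$$\xi(f_m\Phi e)-\int v\cdot dB-e\cdot r\to0,\qquad D_vz\to e .$$
Take $F=1$, and then take for $F$ the coordinates of $z$. We obtain
$$E[r|\mathcal O]\to0\ \text{ in }L^2,\qquad E[rz^\top+\mathrm{Id}\,|\,\mathcal O]\to0\ \text{ in }L^1.\tag{13}$$
Together with (12), this also gives $E[yr^\top|\mathcal O]\to0$ in $L^1$.

*Step 3: algebra.* Put $V=(J+A^{-1})^{-1}$. Then $z=V(y-r)$, and
$$zz^\top=Vyy^\top V+V-Vyr^\top V-V(rz^\top+\mathrm{Id}),$$
$$\xi^\top Hz=\operatorname{tr}[H^\top(rz^\top+\mathrm{Id})]-\operatorname{tr}H+\operatorname{tr}(A^{-1}Hzz^\top).$$
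By (12) and (13), $E[\xi^\top Hz|\mathcal O]-\mathsf s(y)\to0$ in $L^1$, where
$$\mathsf s(y)=\operatorname{tr}[A^{-1}H(Vyy^\top V+V)]-\operatorname{tr}H=y^\top K^*y-\tfrac12\operatorname{tr}(R\dot A).$$
The last equality uses $HA+AH^\top=\dot A$, $A^{-1}V=RJ^{-1}$ and $A^{-1}-A^{-1}VA^{-1}=R$.

The $y_m$ converge to independent $N(0,JR_m^{-1}J)$ vectors. So $E[w^M|\mathcal O]$ converges in law to a centred variable of variance
$$\sum_{m\le M}\tfrac12\operatorname{tr}[(R_m\dot A_m)^2]=\sum_{m\le M}\iota(\gamma_m).$$

Finally, $w^M$ converges in law, and by (1) and (2) its second moment converges to that of the limit. Thus $(w^M)^2$ is uniformly integrable. By Jensen's inequality so is $E[w^M|\mathcal O]^2$, and (11) follows. ∎

### 4.2 Statistics that nearly attain the bound

Let $c_{m,i}$ be $\mu_i(c_m)$ minus its average over the observations of the same type in the block. These averages tend to $0$. A *quadratic statistic* is
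$$T=\sum_{m\le M}\hat y_m^\top K_m\hat y_m,\qquad\hat y_m=\frac\varepsilon\rho\sum_ic_{m,i}\psi(Y_i),$$
with a fixed probe, a fixed $M$ and fixed symmetric matrices $K_m$. It is a function of the $Y_i$ alone.

**Lemma 5.** *All moments of $T$ are bounded uniformly in $(n,\theta,t,x)$. Moreover $E[TB_1]\to0$, and*
$$\operatorname{Var}T\to2\sum_{m\le M}\operatorname{tr}\big[(K_m(GA_mG^\top+\Omega))^2\big],\qquad E[ST]\to\sum_{m\le M}\operatorname{tr}(K_mG\dot A_mG^\top).$$

*Proof.* The $c_{m,i}$ sum to zero within each type, so we may subtract $g(x)$ from $\psi(Y_i)$. This gives the moment bounds. As in (10), $(\hat y_1,\dots,\hat y_M,B_1)$ has a centred Gaussian limit, in which the $\hat y_m$ are independent with covariances $GA_mG^\top+\Omega$. This proves the claims about $E[TB_1]$ and $\operatorname{Var}T$.

Formula (5) with $\varphi_2=1$ extends to $T$ by $L^2$ approximation, and gives $E[ST]=E[\xi(\dot Z)T]$. Write $\hat y_m=\bar y_m+\tilde y_m$ with $\bar y_m=E[\hat y_m|B]$. In $L^2$,
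$$\bar y_m\to G\sigma\int c_mB\,d\nu,\qquad E[\tilde y_m\,\xi(\dot Z)|B]\to G\dot\sigma\int c_mB\,d\nu .$$
The term $E[\xi(\dot Z)\,\tilde y_m^\top K_m\tilde y_m|B]$ is a single sum of third moments. It is $0$ in Scheme I and $O(\varepsilon\sup|\dot Z|)$ in Scheme II. Hence
$$E[ST]\to\sum_{m\le M}2\gamma_m^{-1}\operatorname{tr}(\sigma^\top G^\top K_mG\dot\sigma),$$
which is the stated limit. ∎

When $\tau=0$, a quadratic statistic instead means $T=Z_1^\top KZ_1$. Its moments are bounded and $E[TB_1]\to0$, by (3).

**Proposition 6.** *Let $\delta\in(0,1)$ and let $\mathcal K\subset\mathbb R^d$ be compact. There exist an integer $L$, finitely many vectors $T_\alpha$ of $p$ quadratic statistics, and functions $\chi_\alpha\in C_c([0,1]\times\mathbb R^d)$ with the following properties. Put*
$$\bar T=\sum_\alpha\chi_\alpha(t,x)(T_\alpha-E_{\theta_0}T_\alpha).$$
*For large $n$, all full blocks and all unit vectors $u$:*

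*(a) If $x\in\mathcal K$ and $|\theta-\theta_0|\le N^{-1/4}$, then $\big\|S^u_\theta\sqrt{p_\theta}-u\cdot\bar T\sqrt{p_{\theta_0}}\big\|_{L^2}\le\delta\sqrt L$.*

*(b) Under $\theta_0$, $\|u\cdot\bar T\|_2\le C\sqrt L$ for all $x$, with $C$ independent of $\delta$ and $\mathcal K$. For $x\in\mathcal K$, $\big|\,\|u\cdot\bar T\|_2-(L\,u^\top\mathcal I(t,x)u)^{1/2}\big|\le\delta\sqrt L$.*

*(c) Uniformly in $(t,x)$, $E_{\theta_0}|\bar T|^4$ is bounded and $E_{\theta_0}[\bar TB_1^\top]\to0$.*

*Proof.* Let $\tau>0$ and fix a point $(t_*,x_*)$. Take $K_m=K_m^*$ evaluated at this point. These matrices are linear in $u$, so they define a vector statistic $T$.

If $G=\Omega=J$ at the point, both limits in Lemma 5 for $u\cdot T$ equal $\sum_{m\le M}\iota(\gamma_m)$. So by (P) we can choose $M$ and the probe such that both limits differ from $I_L$ by less than $1$, for all unit $u$. By continuity this remains true on a compact neighbourhood of $(t_*,x_*)$. For limit points in that neighbourhood, Lemmas 4 and 5 give
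$$\limsup\|S-u\cdot(T-E_\theta T)\|_2^2\le(\sqrt{I_L}+C)^2-2(I_L-1)+I_L+1\le C'\sqrt L .$$
By (9), also $|\lim\operatorname{Var}(u\cdot T)-L\,u^\top\mathcal Iu|\le C'$.

The constant $C'$ depends on neither $L$ nor the point, so we may choose $L$ in advance with $C'\sqrt L<\delta^2L/16$. By compactness, for large $n$, uniformly on the neighbourhood and over $|\theta-\theta_0|\le N^{-1/4}$,
$$\|S-u\cdot(T-E_\theta T)\|_2\le\tfrac\delta4\sqrt L,\qquad\big|\operatorname{Var}(u\cdot T)^{1/2}-(L\,u^\top\mathcal Iu)^{1/2}\big|\le\tfrac\delta4\sqrt L.\tag{14}$$

For $\tau=0$ take $K=\frac12a^{-1}\dot aa^{-1}$ at $(t_*,x_*)$. Here $S=E[w_0|\mathcal O]$, and $T$ is a function of $\mathcal O$. So (3) and (8) give (14) on a small neighbourhood, with $L=1$.

In both cases, (4) shows that $\|\sqrt{p_\theta}-\sqrt{p_{\theta_0}}\|\to0$ uniformly. Also
$$\int|T|^2(\sqrt{p_\theta}-\sqrt{p_{\theta_0}})^2\le(E_\theta|T|^4+E_{\theta_0}|T|^4)^{1/2}\,\|\sqrt{p_\theta}-\sqrt{p_{\theta_0}}\|.$$
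Hence $(T-E_\theta T)\sqrt{p_\theta}-(T-E_{\theta_0}T)\sqrt{p_{\theta_0}}\to0$ in $L^2$, uniformly.

Cover $[0,1]\times\mathcal K$ by the interiors of finitely many such neighbourhoods. Take subordinate functions $\chi_\alpha\ge0$ with $\sum\chi_\alpha\le1$, and with equality on $[0,1]\times\mathcal K$. Then (a) and the first part of (b) follow by convexity.

If $x\in\mathcal K$ and $\chi_\alpha(t,x)>0$, both $u\cdot\bar T$ and $u\cdot(T_\alpha-E_{\theta_0}T_\alpha)$ are within $\delta\sqrt L/4$ of $S^u_{\theta_0}$. With (14) this gives the rest of (b). Part (c) follows from the moment bounds, the limit $E[TB_1]\to0$, and compactness of the supports. ∎

## 5. Recovering the central sequence from the data

Work under $P_{\theta_0}$. Call a sequence of random variables *recoverable* if it differs from a function of $Y$ by $o_P(1)$. Recoverability is preserved by sums, by continuous functions of tight sequences, and by multiplication by recoverable indicators. It is also preserved by approximation in probability that is uniform for large $n$.

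Let $\mathcal F_j$ be generated by $X$ and the observations up to time $t_j$. A subscript $j$ refers to block $j$, started from $X_{t_j}$.

**Lemma 7.** *(i) Every $\sigma(X)$-measurable random variable is recoverable. This holds also when the model is not reduced.*

*(ii) For fixed $\delta$ and $\mathcal K$, the sum $\Xi_n=N^{-1/2}\sum_j\bar T_j$ over full blocks is recoverable.*

*Proof.* (i) In Scheme I, block averages of the $Y_i$ recover $X_t$.

In Scheme II, let $\psi$ be bounded and $t<1$. The average of $\psi(Y_i)$ over the type-$\kappa$ observations in $(t,t+n^{-1/2}]$ converges in probability to $Q^\kappa_{X_t}\psi$. Let $\psi$ range over a countable determining class. The map $x\mapsto(Q^\kappa_x\psi)_{\kappa,\psi}$ is continuous and injective, so $X_t$ is a Borel function of these limits.

The events with recoverable indicators form a $\sigma$-field, and (i) follows.

(ii) Call a family of functions *tame* if its gradients are uniformly bounded and uniformly equicontinuous. Taylor's formula gives:

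**(T)** If $F$ belongs to a tame family, $Eh=O(\varepsilon^2)$ and $E|h|^2=O(\varepsilon^2)$, then $F(x+h)-F(x)$ has mean $o(\varepsilon)$ and second moment $O(\varepsilon^2)$, uniformly.

*Step 1: if $(F_{n,j})$ is tame, then $\varepsilon\sum_jF_{n,j}(X_{t_j})$ is recoverable.*

By (P) and $J>0$, each $x_*$ has a probe for which $g=(g_\kappa)_\kappa$ is an immersion at $x_*$. So there are a ball $U\ni x_*$ and a compactly supported $C^1$ map $g^-$ with $g^-\circ g=\mathrm{id}$ on $U$.

Let $\hat g_j$ be the vector of averages of $\psi(Y_i)$ in block $j$, one for each type. Given $\mathcal F_j$, the difference $\hat g_j-g(X_{t_j})$ has mean $O(\varepsilon^2)$, because $X$ is a martingale and $\nabla^2g$ is bounded. Its second moment is $O(\varepsilon^2)$. There are $O(\varepsilon^{-2})$ blocks. So (T) and the orthogonality of martingale differences give
$$\varepsilon\sum_j\big\{F_{n,j}(g^-(\hat g_j))-F_{n,j}(g^-(g(X_{t_j})))\big\}\to0$$
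in probability, for any deterministic range of $j$.

Now choose finitely many such balls and a fine fixed partition of $[0,1]$. With probability arbitrarily close to one, $X$ stays in one of the balls on each interval of the partition. The index of the first such ball is recoverable by (i). This proves Step 1.

*Step 2: for a quadratic statistic, $E[T_j|\mathcal F_j]=F_{n,j}(X_{t_j})+o(\varepsilon)$ uniformly, with $(F_{n,j})$ tame.*

Let $\tau>0$ and condition on $X_{t_j}=x$. By (1),
$$E[\hat y_m^\top K\hat y_m|X]=\bar y_m^\top K\bar y_m+\frac{\varepsilon^2}\rho\sum_ic_{m,i}^2\operatorname{tr}\big(K\Omega_{\kappa(i)}(\bar X_i)\big).$$
The second term is handled by (T).

In $\bar y_m=(\varepsilon/\rho)\sum_ic_{m,i}\,g(\bar X_i)$, replace $g(\bar X_i)$ by $\int g(X)\,d\mu_i$. The error is $0$ in Scheme I. In Scheme II it is $O(1/(n\varepsilon))=O(\varepsilon^3)$ in $L^2$. Since the $c_{m,i}$ sum to zero within each type, we get, in the original time scale,
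$$\bar y_m=\varepsilon^{-1}\sum_\kappa\int_{t_j}^{t_{j+1}}C_\kappa(s)\,dg_\kappa(X_s)+O_{L^2}(\varepsilon^3).$$
Here $C_\kappa(s)=(\varepsilon^2/\rho)\sum_{\kappa(i)=\kappa}c_{m,i}\,\mu_i([s,1])$ is deterministic and bounded.

Apply Itô's formula. The drift part is a deterministic $O(\varepsilon)$ term plus $o_{L^2}(\varepsilon)$, because $a$ and $\nabla^2g_\kappa$ are bounded and uniformly continuous. The martingale part is centred and bounded in $L^2$. Therefore, with $\mathsf G(s,x)=\sum_\kappa C_\kappa(s)\nabla g_\kappa(x)$,
$$E[\bar y_m^\top K\bar y_m]=\varepsilon^{-2}\int_{t_j}^{t_{j+1}}E\operatorname{tr}(K\mathsf Ga\mathsf G^\top)(s,X_s)\,ds+o(\varepsilon).$$
The integrands form a tame family in $x$. By (T), we may replace $X_s$ by $x$ at a cost $o(\varepsilon)$. For $\tau=0$ the same formula holds for $E[Z_1^\top KZ_1]$, with $\mathsf G=\mathrm{Id}$.

*Step 3: conclusion.* If $\tau>0$, then $T_j$ is a function of $Y$.

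If $\tau=0$, replace $T_j$ by $n(Y_{j+1}-Y_j)^\top K(Y_{j+1}-Y_j)-2n\rho\operatorname{tr}K$. Given $X$, the errors are centred and $1$-dependent, and their second moments have expectation $O(n\rho)$. So the replacement changes $\varepsilon\sum T_j$ by $o_P(1)$.

Thus, by Steps 1 and 2,
$$\varepsilon\sum_{s\le t_j<s'}(T_j-E[T_j|\mathcal F_j])$$
is recoverable for all $s<s'$. It is also bounded in $L^2$.

In $\Xi_n$, replace $\chi_\alpha(t_j,X_{t_j})$ by its value at time $\lfloor kt_j\rfloor/k$, for a fixed integer $k$. The resulting sum is recoverable, by (i) and the preceding paragraph. Both weights are $\mathcal F_j$-measurable. So, by martingale orthogonality, the $L^2$ error tends to $0$ as $k\to\infty$, uniformly in $n$. ∎

## 6. The likelihood ratio in a reduced model

Apply Proposition 6 with $\delta=1/k$ and $\mathcal K=\{|x|\le k\}$. By a diagonal argument, let $k=k_n\to\infty$ so slowly that (a) and (b) hold at stage $n$, that $\Xi_n$ is still recoverable, and that
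$$\varepsilon\to0,\quad\frac{N\varepsilon^2}L\to1,\quad\frac{C_L^2+\sup E|\bar T|^4}N\to0,\quad\sup|E[\bar TB_1^\top]|\to0 .$$

Let $\theta_n=\theta_0+u_n/\sqrt N$. Put $h_j=N^{-1/2}u\cdot\bar T_j$, with $h_j=0$ on the short block. These are martingale differences, and
$$\sum_jE[h_j^2|\mathcal F_j]\to u^\top\Gamma u\ \text{ in probability},\qquad\sum_jEh_j^4\to0.\tag{15}$$
By (b), the first sum is bounded by a constant.

**Stable convergence of $\Xi_n$.** Let $f$ be deterministic and continuous, and put $h_j'=h_j+f(t_j)\cdot(W_{t_{j+1}}-W_{t_j})$ on full blocks. The sum $V_n=\sum_jE[h_j'^2|\mathcal F_j]$ is bounded. By (c) and (15), it tends to $u^\top\Gamma u+\int|f|^2$.

Write $s_j^2=E[h_j'^2|\mathcal F_j]$. Then
$$\big|E[e^{ih_j'+s_j^2/2}|\mathcal F_j]-1\big|\le C\,E[|h_j'|^3|\mathcal F_j].$$
Telescoping gives $E[\phi(X_0)\exp(i\sum h_j'+V_n/2)]\to E\phi(X_0)$ for bounded $\phi$. Equivalently,
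$$E\Big[\phi(X_0)\,e^{i\int f\cdot dW}\big(e^{iu\cdot\Xi_n+u^\top\Gamma u/2}-1\big)\Big]\to0 .$$
The variables $\phi(X_0)e^{i\int f\cdot dW}$ are total in $L^2(\sigma(X))$, and $\Gamma$ is bounded. Hence
$$(X,\Xi_n)\Rightarrow(X,\Gamma^{1/2}\mathcal N).\tag{16}$$

**The augmented experiment.** Observe $Y$ together with $X$ at all block endpoints, including $0$. By the Markov property, the likelihood ratio is
$$\mathcal L_n^*=\prod_j(1+\zeta_j)^2,\qquad\zeta_j=\sqrt{p_{\theta_n}/p_{\theta_0}}(\mathcal O_j)-1 .$$
Put $d_j=\|\sqrt{p_{\theta_n}}-\sqrt{p_{\theta_0}}-\frac12h_j\sqrt{p_{\theta_0}}\|_{L^2}$ for block $j$. On the event $\sup|X|\le k_n$, formula (4) and Proposition 6 give
$$\sum_jd_j^2\le\frac L{N\varepsilon^2}\big(\delta|u_n|+C|u_n-u|\big)^2+\frac{C_L^2|u_n|^2}N\to0 .$$
The last term accounts for the short block.

We have
$$E[(\zeta_j-h_j/2)^2|\mathcal F_j]\le d_j^2,\qquad E[\zeta_j|\mathcal F_j]=-\tfrac12\|\sqrt{p_{\theta_n}}-\sqrt{p_{\theta_0}}\|^2 .$$
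With (15) and Lenglart's inequality, this gives, in probability,
$$\sum\zeta_j-\tfrac12u\cdot\Xi_n\to-\tfrac18u^\top\Gamma u,\qquad\sum\zeta_j^2\to\tfrac14u^\top\Gamma u,\qquad\max|\zeta_j|\to0 .$$
Expanding the logarithm,
$$\log\mathcal L_n^*=u\cdot\Xi_n-\tfrac12u^\top\Gamma u+o_P(1).\tag{17}$$

**Forgetting the endpoints.** By (16) and (17), $\mathcal L_n^*$ converges in law to a positive variable of mean one. Since $E\mathcal L_n^*\le1$, the sequence is uniformly integrable and the singular masses tend to zero. In particular, the augmented laws under $\theta_n$ are contiguous to those under $\theta_0$.

By (17) and Lemma 7, $\mathcal L_n^*$ is recoverable. Truncation and uniform integrability then give $\|\mathcal L_n^*-E[\mathcal L_n^*|Y]\|_1\to0$. The likelihood ratio of $Y$ differs from $E[\mathcal L_n^*|Y]$ in $L^1$ by at most the singular mass. So (17) also holds for $\Lambda_n(u_n)$.

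Consequently, jointly for finitely many sequences $u_n\to u$,
$$(X,\Lambda_n(u_n))\Rightarrow\big(X,\ u^\top\Gamma^{1/2}\mathcal N-\tfrac12u^\top\Gamma u\big).\tag{18}$$

## 7. Proofs of Theorem 1 and Corollary 2

We first extend (18) to the general model. Fix $\delta\in(0,1)$. Choose a compact convex $\mathcal K\subset\mathcal D$ and a continuous path functional $0\le\chi\le1$ such that $E_{\theta_0}\chi(X)>1-\delta$, and such that $\chi$ vanishes unless the path stays in the interior of $\mathcal K$.

**A reduced model.** There is a smooth injective immersion $\Pi:\mathbb R^d\to\mathcal D$ that equals the identity on $\mathcal K$, has bounded derivatives, and has relatively compact range in $\mathcal D$.

To construct it, first compress $\mathbb R^d$ radially into a ball, fixing a smaller ball that contains $\mathcal K$. Then follow the vector field $-\varpi(x)(x-x_*)$ for a long time. Here $x_*\in\mathcal K$, and $0\le\varpi\le1$ is smooth, zero on $\mathcal K$, and one outside a compact convex neighbourhood of $\mathcal K$ in $\mathcal D$.

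Use the coefficient $\sigma(\theta,t,\Pi(x))$ and zero drift, with $\theta$ in a small ball about $\theta_0$. In Scheme II use the channels $Q^\kappa_{\Pi(x)}$. This defines a reduced model $P'_\theta$. Its information matrix equals $\Gamma$ wherever $\chi\ne0$.

**Change of measure.** Cut off $b$ continuously outside $\mathcal K$ so that it is bounded. Let $\mathcal E_\theta$ be the corresponding Girsanov density under $P'_\theta$. By Girsanov's theorem and pathwise uniqueness up to the exit from $\mathcal K$, the joint laws of $(X,Y)$ satisfy
$$\chi P_\theta=\chi\,\mathcal E_\theta P'_\theta .$$

Realize all the reduced processes $X^\theta$ with the same $(X_0,W)$. As $\theta\to\theta_0$, we have $X^\theta\to X^{\theta_0}$ uniformly in probability. By (H) and the boundedness of the cut-off drift, $\mathcal E_\theta\to\mathcal E_{\theta_0}$ in $L^1$.

Approximate $\mathcal E_{\theta_0}$ to within less than $\delta$ in $L^1$ by a bounded continuous nonnegative path functional. Multiply that functional by $\chi$ and call the product $\phi$. For $\theta$ near $\theta_0$, in total variation norm,
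$$\|P_\theta-\phi(X)P'_\theta\|\le2\delta.\tag{19}$$

By Lemma 7(i) there are uniformly bounded $\phi_n(Y)\ge0$ with $\phi_n(Y)-\phi(X)\to0$ in probability under $P'_{\theta_0}$.

This also holds under $P'_{\theta_n}$. Indeed, by tightness of $X$, we may replace $X$ under either law by the polygon through its block endpoints. The difference is then a function of the augmented data, and contiguity applies.

**Transfer of the limit.** Let $p_0,p_1$ be the densities of $Y$ under $P_{\theta_0},P_{\theta_n}$, and let $p_0',p_1'$ be those in the reduced model. We have shown that
$$\limsup_n\int|p_l-\phi_np_l'|\le2\delta,\qquad l=0,1 .$$
Put $\mathcal L_n=p_1/p_0$ and $\mathcal L_n'=p_1'/p_0'$. On the set $\{p_0'>0,\ \mathcal L_n'\le\delta^{-1/2}\}$,
$$|\mathcal L_n-\mathcal L_n'|\,p_0\le|p_1-\phi_np_1'|+\delta^{-1/2}|p_0-\phi_np_0'| .$$
The complement of this set has $P_{\theta_0}$-probability at most $2\delta+\sqrt\delta(1+2\delta)+o(1)$. Therefore
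$$\limsup_nE_{\theta_0}\big[1\wedge|\mathcal L_n-\mathcal L_n'|\big]\le9\sqrt\delta .$$

Let $F$ be a bounded Lipschitz function. By (19), $E_{\theta_0}F(X,\mathcal L_n')$ is within $2\delta\|F\|_\infty$ of $E'_{\theta_0}[\phi(X)F(X,\mathcal L_n')]$. The latter converges, by (18) for the reduced model. By (19) again, its limit is within $2\delta\|F\|_\infty$ of
$$E_{\theta_0}F\big(X,\exp(u^\top\Gamma^{1/2}\mathcal N-\tfrac12u^\top\Gamma u)\big).$$
Let $\delta\to0$. The same argument applies to finitely many sequences $u_n$ at once, so (18) holds in the general model.

**End of the proof of Theorem 1.** By Lemma 7(i), choose nonnegative definite statistics $\Gamma_n$ with $\Gamma_n\to\Gamma$ in probability. Define
$$(\Delta_n)_l=\Lambda_n(e_l)+\tfrac12(\Gamma_n)_{ll},$$
with the value $0$ when this is not finite. Apply (18) jointly to $e_1,\dots,e_p$ and $u_n$. It gives the stated limit of $(X,\Delta_n,\Gamma_n)$. It also shows that $\Lambda_n(u_n)-u\cdot\Delta_n+\frac12u^\top\Gamma_nu$ tends to $0$ in law, hence in probability. ∎

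**Proof of Corollary 2.** Here $\Gamma=\frac18\int_0^1a^{3/2}(t,X_t)\,dt$, and under $P_\theta$
$$\langle X\rangle_1=\int_0^1a(t,X_t)\,dt+8\theta\Gamma .$$
Fix $L$. Let $\bar Y_j$ be the block averages, and put $V_n^0=\sum_j\int_{t_j}^{t_{j+1}}a(t,\bar Y_j)\,dt$.

By (T), the error on each full block has conditional mean $o(\varepsilon^3)$ and conditional variance $O(\varepsilon^6)$, uniformly in $\theta$. The short block contributes $O(\varepsilon^2)$. Hence $\sqrt N\big(V_n^0-\int a(t,X_t)dt\big)\to0$ in probability, uniformly in $\theta$. Take for $\Gamma_n$ the analogous block sum, which is uniformly consistent.

Put $\hat\theta_n=(\hat V_n-V_n^0)/(8\Gamma_n)$. Under $\theta=u/\sqrt N$,
$$\sqrt N(\hat V_n-\langle X\rangle_1)=8\Gamma_n(\sqrt N\hat\theta_n-u)+o_P(1).$$
So $\hat\theta_n$ is regular. By the convolution theorem, its limit error has the Gaussian factor $N(0,\Gamma^{-1})$ given $\Gamma$. Multiplying by $8\Gamma$ gives the variance $64\Gamma=8\int_0^1a^{3/2}(t,X_t)\,dt$. ∎
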